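\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Deriving Beck-Cohen superstatistics, and only superstatistics, from Boltzmann's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsallis and Souza found an entropy and an energy constraint which yield a given Beck-Cohen factor $B(E)=\int_0^\infty d\beta' f(\beta')e^{-\beta' E}$. They left open the connection with thermodynamics, since their scheme has a partition function only in the nonextensive case. For every $f$, we give an entropy whose maximum at ordinary mean energy $U$ is $B(\beta(E_i-U))/Z$ for all spectra, apart from a possible ground-state condensate. This entropy obeys the Clausius relation, and it follows from Boltzmann's principle in an explicit ensemble. We then prove that no other weight follows from that principle. Consider any ensemble, however correlated, which treats equal volumes of a divisible phase space alike. At energy at most $U$, its mean distribution over $W$ cells lies within $\sqrt{8\ln(32Wn)/n}$ of a superstatistical one, $n$ being the effective number of particles. The bound holds for all spectra. It is optimal up to a numerical factor for $W$ ranging from a power of $n$ to an exponential of $n$. The six examples of Beck and Cohen serve as illustrations.
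\end{abstract}

\maketitle

Boltzmann-Gibbs (BG) statistical mechanics is supported by two arguments. The first optimizes an entropy under constraints. The second counts complexions, and thereby explains why this particular entropy should be optimized. A generalized formalism stands on the same footing only if both arguments are available and lead to a thermodynamics. We address this question for the superstatistics of Beck and Cohen \cite{bc}, which describes systems with a fluctuating temperature and has been applied, for instance, to turbulence \cite{bcs}.

We start by recalling what is known ($k=1$ throughout). The Beck-Cohen factor is
\begin{equation}
B(E)=\int_0^\infty d\beta'\, f(\beta')\,e^{-\beta' E}\;,
\label{B}
\end{equation}
where $f$ is any normalized distribution on $(0,\infty)$, possibly with delta peaks. Tsallis and Souza \cite{ts} derived it from a trace-form entropy and an escort constraint,
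\begin{equation}
S_{TS}=\sum_{i=1}^W s(p_i)\;,\qquad \frac{\sum_i u(p_i)E_i}{\sum_i u(p_i)}=U\;,
\label{TS}
\end{equation}
with the heuristic choice $u(x)=x+\nu s(x)$. Versions with $u(x)=x$ appear in \cite{linear}, and Hanel, Thurner and Gell-Mann \cite{htg} related the two schemes by a duality. In both, the optimum for a general spectrum is $B(a+bE_i)/Z_0$, where the constant $Z_0$ is built into $s$ and the shift $a$ must be adjusted to normalize the result \cite{htg}. One would rather have, as in nonextensive statistical mechanics \cite{tmp},
\begin{equation}
p_i=\frac{B(\beta(E_i-U))}{Z}\;,\qquad Z=\sum_{j=1}^W B(\beta(E_j-U))\;.
\label{p}
\end{equation}
Tsallis and Souza observed that, in their scheme, the normalization factorizes in this way only in the nonextensive case. They left open both the connection with thermodynamics and the choice among the monotonic functions of the entropy. The later thermodynamics of Abe, Beck and Cohen \cite{abc} uses the joint distribution of energy and temperature, so its entropy is not a functional of the $p_i$ alone. There is a second difficulty. An entropy of the type (\ref{TS}) can be fitted to essentially any decreasing weight \cite{linear}, so its existence does not explain the special form (\ref{B}).

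In this letter we remove both difficulties. We obtain Eq.~(\ref{p}) for {\it every} $f$, with $U=\sum_ip_iE_i$, by optimization and by counting. We then show that counting gives {\it nothing else}.

The constructive half relies on tools from statistics. Its convex duality is that of generalized empirical likelihood \cite{gel}. Entropies generated by independent random weights, and the optimization over a scale factor caused by normalizing them, occur in \cite{mem}. Superpositions of exponentials are also known to arise in particular models, such as vortices with random circulations and coarse-grained fluids \cite{vortex}. As for the converse, the closest results are the conditional limit theorems for identical particles \cite{csiszar,df} and the large deviations of exchangeably weighted samples under assumptions on the weights \cite{tw}. A different characterization of mixtures of BG distributions, by a consistency axiom, is given in \cite{sstw}. Our converse holds at finite size and assumes nothing about the sizes of the particles, their correlations or the spectrum.

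Let us first construct the entropy. We call $E^*$ the infimum of the energies at which (\ref{B}) converges. We may assume $-\infty\le E^*<0$, because for any fixed $E_0>0$ we can replace $B(E)$ by $B(E_0+E)/B(E_0)$, which is again of the form (\ref{B}). For a given spectrum $E_i\ge0$, the choice $E_0=U$, $\beta=1$ turns Eq.~(\ref{p}) into the original distribution $B(E_i)/\sum_jB(E_j)$.

Let $E(y)$ be the inverse function of $B$. If $B(E^*)$ is finite, we set $E(y)=E^*$ for $y\ge B(E^*)$. We introduce the convex function
\begin{equation}
\Lambda(x)=\int_0^\infty d\beta'\,\frac{f(\beta')}{\beta'}\left(e^{-\beta' x}-1\right),
\label{Lambda}
\end{equation}
which satisfies $\Lambda(0)=0$ and $\Lambda'=-B$, and is infinite for $x<E^*$. Its Legendre transform is
\begin{equation}
\sigma(y)=\inf_x\,[xy+\Lambda(x)]=\int_1^y dy'\,E(y')\qquad(y\ge0)\;.
\label{sigma}
\end{equation}
For $y>0$ the infimum is attained only at $x=E(y)$. For $y=0$ it is not attained, and equals $-\tau$, where $\tau=\int d\beta' f(\beta')/\beta'\le\infty$. Our entropy is
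\begin{equation}
S(p)=\max_{Z>0}\;\sum_{i=1}^W\sigma(Zp_i)\;.
\label{S}
\end{equation}
If $\tau=\infty$ and some $p_i$ vanishes, then $S=-\infty$. Otherwise the sum is concave in $Z$, and its maximum is at the unique root $Z(p)$ of $\sum_ip_iE(Zp_i)=0$. The functional $S$ does not refer to the spectrum. The maximization over $Z$ is what takes it outside the scheme (\ref{TS}).

Let $U$ lie strictly between the lowest level $E_1$ and the arithmetic mean of the levels. We write
\begin{equation}
x_i=\beta(E_i-U)\;,\qquad D(\beta)=\sum_i(E_i-U)B(x_i)\;.
\end{equation}
We have $D(0)>0$, and $D$ strictly decreases up to $\beta_c=|E^*|/(U-E_1)$. If $B$ diverges at $E^*$, which includes the case $E^*=-\infty$, then $D\to-\infty$ and $D$ has exactly one zero. Whenever $D$ has a zero, we take it as $\beta$ and put $y_i=B(x_i)$. In the remaining case $D(\beta_c)>0$. We then take $\beta=\beta_c$, put $y_i=B(x_i)$, and add to $y_1$ a {\it condensate} $D(\beta_c)/(U-E_1)$. In both cases
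\begin{equation}
E(y_i)=x_i\;,\qquad\sum_ix_iy_i=0\;.
\label{y}
\end{equation}
For any $Z>0$ and any $p$ with $\sum_ip_iE_i\le U$, Eq.~(\ref{sigma}) gives
\begin{equation}
\sum_i\sigma(Zp_i)\le Z\sum_ix_ip_i+\sum_i\Lambda(x_i)\le\sum_i\Lambda(x_i)\;.
\label{ineq}
\end{equation}
Equality holds exactly when $E(Zp_i)=x_i$ for all $i$ and $\sum_ip_iE_i=U$. By Eq.~(\ref{y}) this means $Zp_i=y_i$, except that a condensate may be shared among degenerate ground states. Therefore, {\it in the absence of a condensate, Eq.~(\ref{p}) is the unique global maximum of $S$, and the optimal $Z$ in Eq.~(\ref{S}) is the partition function}. No normalization multiplier is left.

This property essentially fixes the entropy. Take any nonuniform $p$ with $0<Z(p)p_i<B(E^*)$ for all $i$. It has the form (\ref{p}) for the spectrum $E_i=E(Z(p)p_i)$, with $U=0$ and $\beta=1$, and at this point $dS=Z\sum_iE_i\,dp_i$. A continuously differentiable entropy with the same stationary states, under the same constraint, has a differential proportional to this one. It is therefore locally a function of $S$ in that region.

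We turn to thermodynamics. At the maximum, $S=\sum_i\Lambda(x_i)$. For $\beta<\beta_c$ the zero of $D$ depends smoothly on $U$ and on the levels. In $dS=-\sum_iB(x_i)\,dx_i$ the coefficient of $d\beta$ is $-D(\beta)=0$, hence
\begin{equation}
dS=\beta Z\,\delta Q\;,\qquad \delta Q=dU-\sum_ip_i\,dE_i\;.
\label{clausius}
\end{equation}
This is the Clausius relation, valid for every $f$. If $\tau<\infty$, one monotonic function of $S$ is distinguished, namely
\begin{equation}
\bar S=\ln\Omega\;,\qquad \Omega=W+\frac S\tau=\frac1\tau\max_{Z>0}\sum_i\int_0^{Zp_i}dy\,E(y)\;.
\label{Omega}
\end{equation}
Each integral is at most $\tau$, with equality at $Zp_i=1$, and is nonnegative for $Zp_i\le1$. Trying $Z=1/\max_ip_i$, we find $0\le\bar S\le\ln W$. The two ends are reached at certainty and at equiprobability. Empty states do not contribute, and dividing every state into $r$ equal parts adds $\ln r$ to $\bar S$.

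At equilibrium $\tau\Omega=\sum_i[\tau+\Lambda(x_i)]$, so Eq.~(\ref{clausius}) becomes $\delta Q=T\,d\bar S$ with
\begin{equation}
T=\frac{\tau\Omega}{\beta Z}=\int_0^\infty d\beta'\,\frac{\rho(\beta')}{\beta\beta'}\;,\qquad \rho(\beta')=\frac{f(\beta')}{Z}\sum_je^{-\beta'x_j}\;.
\label{T}
\end{equation}
Now Eq.~(\ref{p}) is the mixture, with the normalized weight $\rho$, of the BG distributions at inverse temperatures $\beta\beta'$. Thus {\it the thermodynamic temperature is the mean of the fluctuating temperature}. This requirement selects $\bar S$ among the functions of $S$, up to an additive constant. The free energy $F=U-T\bar S$ satisfies $dF=-\bar S\,dT+\sum_ip_i\,dE_i$.

Let us now formulate the counting problem. A population of unit total mass is spread at random over a one-particle phase space, which we represent by the interval $[0,1)$. We divide the interval into $W$ equal cells, with energies $E_i$, and call $p_i$ the mass in cell $i$. We call the ensemble {\it invariant} if, for every $W$, the joint law of the $p_i$ is unchanged by permutations of the cells. This is the postulate of equal a priori probabilities, and it is our only assumption on the ensemble. We impose the energy by conditioning on
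\begin{equation}
\sum_ip_iE_i\le U\;,
\label{cond}
\end{equation}
an event which we assume to have positive probability. Conditional averages are denoted by $\langle\cdots\rangle_U$.

By a theorem of Kallenberg \cite{kallenberg}, an invariant ensemble consists of a uniform background of mass $w_0$ and of at most countably many point masses $w_1\ge w_2\ge\cdots$, which we call {\it lumps}. The positions of the lumps are uniform, mutually independent, and independent of the masses. The joint law of the masses is arbitrary. Boltzmann's own case is that of $n$ lumps of mass $1/n$.

To obtain Eq.~(\ref{S}), we distribute lumps of size $\beta'$ at positions $z$ according to a Poisson process of intensity
\begin{equation}
N\,\frac{f(\beta')}{\beta'}\,d\beta'\,dz\qquad(N=1,2,\dots)\;.
\label{poisson}
\end{equation}
We then divide all sizes by their sum, whose mean is $N$. If there is no lump, we spread the mass uniformly. The total sizes $Y_i$ in the cells are independent, and by Campbell's formula \cite{kingman} the mean of $e^{-xY_i}$ is $e^{N\Lambda(x)/W}$. Hence the ensemble is invariant, and $Y$ is a sum of $N$ independent, identically distributed vectors whose generating function is finite near the origin.

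Cram\'er's theorem \cite{dz} now shows that $y=WY/N$ obeys a large deviation principle with speed $N$ and rate function $-\sum_i\sigma(y_i)/W$, and that this function has compact level sets. A given $p$ corresponds to the whole ray $y=Zp$, and the point $y=0$ does not raise the supremum of $\sum_i\sigma(y_i)$ along any ray. Consequently, in the large deviation sense,
\begin{equation}
{\rm Prob}(p)\asymp e^{(N/W)\,S(p)}\;,
\end{equation}
which is Boltzmann's principle.

Let $p^*$ be the maximum (\ref{p}), and write $\|p\|=\sum_i|p_i|$. Since $\sigma$ is continuous, the open cone $\sum_i(E_i-U)y_i<0$ has probability at least $e^{N[S(p^*)/W-o(1)]}$. Consider the closed cone generated by the distributions which satisfy (\ref{cond}) and $\|p-p^*\|\ge\epsilon$. The maximum of $\sum_i\sigma(y_i)$ on it is attained, and by (\ref{ineq}) it is strictly below $S(p^*)$. Thus {\it under the condition (\ref{cond}), $p$ tends in probability to Eq.~(\ref{p}) as $N\to\infty$}. The same ensemble (\ref{poisson}) serves for all $W$, all spectra and all $U$.

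We come to the converse. Let $g(\beta')$ be the BG distribution, $g_i(\beta')=e^{-\beta'E_i}/Z_{BG}(\beta')$, with $g(\infty)$ uniform on the ground states. Let ${\cal M}$ be the compact convex set of all mixtures of the $g(\beta')$, $0\le\beta'\le\infty$. Its elements are the superstatistical distributions, with a uniform background and a condensate allowed. We shall bound the distance from $\langle p\rangle_U$ to ${\cal M}$ in an arbitrary invariant ensemble.

Choose a group of $m$ lumps, and fix all the masses as well as the positions of all other lumps. The cells $c=(c_1,\dots,c_m)$ occupied by the group are then uniformly distributed on a nonempty set
\begin{equation}
A=\{c:\,H(c)\le H_0\}\;,\qquad H(c)=\sum_{k=1}^mw_kE_{c_k}\;.
\end{equation}
We compare this distribution with the canonical one, $Q(c)=\prod_kg_{c_k}(\theta w_k)\propto e^{-\theta H(c)}$. We claim that, for some $\theta\ge0$,
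\begin{equation}
\frac1{|A|}\le4mW\,Q(c)\qquad\mbox{for all }c\in A\;.
\label{dom}
\end{equation}
If $Q(A)\ge1/2$ at $\theta=0$, this is immediate. Otherwise, note that $A$ contains all configurations of lowest energy, so $Q(A)\to1$ as $\theta\to\infty$. We can therefore choose $\theta$ such that $Q(A)=1/2$.

Draw $c$ and $c'$ independently from $Q$, and replace the entries of $c$ by those of $c'$ one at a time, as in the proof of the Efron-Stein inequality \cite{es}. With probability $1/4$ the path starts inside $A$ and ends outside, in which case some step leaves $A$. Just before step $k$ the configuration has law $Q$ and is independent of $c'_k$. Let $a\in A$ and $a'\notin A$ differ only in entry $k$. The probability that step $k$ goes from $a$ to $a'$ is
\begin{equation}
Q(a)\,g_{a'_k}(\theta w_k)=Q(a')\,g_{a_k}(\theta w_k)\le Q(a')\le\min_{c\in A}Q(c)\;,
\end{equation}
the last inequality holding because $H(a')>H_0$. There are at most $mW|A|$ triples $(k,a,a')$. Hence $1/4\le mW|A|\min_AQ$, which is Eq.~(\ref{dom}).

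It follows that the relative entropy of the uniform distribution on $A$ with respect to $Q$ is at most $\ln(4mW)$. We pass to single lumps as in \cite{csiszar}. Let $r^{(k)}$ be the distribution of $c_k$. Since $Q$ is a product, the relative entropies $I_k$ of $r^{(k)}$ with respect to $g(\theta w_k)$ satisfy $\sum_kI_k\le\ln(4mW)$. Pinsker's inequality $\|r^{(k)}-g(\theta w_k)\|^2\le2I_k$ and the Cauchy-Schwarz inequality then give
\begin{equation}
\Big\|\sum_kw_kr^{(k)}-\sum_kw_k\,g(\theta w_k)\Big\|\le\Big[2\ln(4mW)\sum_kw_k^2\Big]^{1/2}.
\label{group}
\end{equation}
The first sum is the mean contribution of the group to $p$. The second belongs to $\mu{\cal M}$, where $\mu$ is the mass of the group. The distance to a convex set is a convex function, so this bound on the distance to $\mu{\cal M}$ survives averaging over the positions of the other lumps.

Next consider any collection of lumps, possibly infinite, with $\sum_kw_k^2\le v$, where $0<v\le1$. We put in group $0$ those with $w_k>v/2$, and in group $j\ge1$ those with $2^{-j-1}v<w_k\le2^{-j}v$. Group $j$ has fewer than $2^{j+1}/v$ members. Its sum of squared masses is at most $v$ for $j=0$, and at most $2^{-j}v\mu_j$ for $j\ge1$, where $\mu_j$ is its mass. Adding the bounds (\ref{group}), we get
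\begin{equation}
\sqrt{2v\ln\frac{8W}{v}}+\sum_{j\ge1}\sqrt{\mu_j}\,\sqrt{2^{1-j}\,v\ln\frac{2^{j+3}W}{v}}\;\le\;\sqrt{8v\ln\frac{32W}{v}}\;.
\label{sum}
\end{equation}
Here we used the Cauchy-Schwarz inequality, $\sum_j\mu_j\le1$ and $\sum_{j\ge1}2^{-j}(j+3)=5$. The right side thus bounds the distance from the mean contribution of the collection to $(\sum_j\mu_j){\cal M}$.

We apply this to all the lumps, with $v=\sum_{k\ge1}w_k^2$. The background contributes exactly $w_0\,g(0)$. The right side of (\ref{sum}) is concave in $v$, so we may finally average over the masses. Summarizing, {\it for every invariant ensemble, every spectrum and every $U$,}
\begin{equation}
\min_{r\in{\cal M}}\big\|\langle p\rangle_U-r\big\|\le\sqrt{\frac{8\ln(32Wn)}{n}}\;,\qquad\frac1n=\Big\langle\sum_{k\ge1}w_k^2\Big\rangle_U\;.
\label{main}
\end{equation}
The parameter $n$ is the effective number of particles. For equal lumps it is their actual number.

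Let us show that this rate is optimal. Take $n\ge2$ lumps of mass $1/n$ and an integer $0\le j<n/2$, and put $\epsilon=1-2j/n$. Let $W=2L+1$ be the smallest odd integer not below $2n(n+1)e^{n\epsilon^2}$. We place one level at energy $0$, a band of $L$ levels at $1$, and a band of $L$ levels at $1+\delta$, with $0<\delta\le1/n$. We choose $U=1+\delta j/n$. Let $\Delta(p)$ be the mass in the lower band minus the mass in the upper band. Since $Z_{BG}\ge1$,
\begin{equation}
\Delta(g(\beta'))\le Le^{-\beta'}(1-e^{-\beta'\delta})\le L\delta\;,
\end{equation}
so $\Delta\le L\delta$ throughout ${\cal M}$.

The event (\ref{cond}) has two disjoint parts. In the first, some lump is in the ground state. This part has probability at most $n/W$, and $\Delta$ averages to zero on it by symmetry. In the second, no lump is in the ground state and at most $j$ are in the upper band, so $\Delta\ge\epsilon$. Its probability is at least
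\begin{equation}
\Big(1-\frac nW\Big)\binom nj2^{-n}\ge\frac{e^{-n\epsilon^2}}{2(n+1)}\ge\frac nW\;.
\end{equation}
We used the standard bound $\binom nj2^{-n}\ge e^{-nI}/(n+1)$, where $I\le\epsilon^2$ is the relative entropy of $(j/n,1-j/n)$ with respect to $(1/2,1/2)$. Hence $\langle\Delta\rangle_U\ge\epsilon/2$, and for small $\delta$ the left side of (\ref{main}) exceeds $\epsilon/3$.

On the other hand, $32Wn\le128n^3e^{n\epsilon^2}\le n^{10}e^{n\epsilon^2}$. Whenever $n\epsilon^2\ge\ln n$, the right side of (\ref{main}) is therefore below $10\epsilon$. {\it The bound is thus optimal within a factor of 30, for values of $W$ ranging from a power of $n$ to an exponential of $n$.} In particular, superstatistics is forced when $\ln W\ll n$, and the case $j=0$ shows that it can fail when $\ln W$ is of order $n$.

Equation (\ref{main}) is not informative if some lumps remain macroscopic, as may happen in a condensed phase. To include this case, suppose only that, along a sequence of invariant ensembles conditioned on (\ref{cond}), $p$ tends in probability to some $p^*$. The spectrum is fixed, and cell $1$ is a ground state. Take $0<\epsilon<1$, and let $\eta\to0$ be the conditional probability that $\|p-p^*\|>\epsilon$. We call a lump large if $w_k>\epsilon$. There are fewer than $1/\epsilon$ of these.

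Moving a large lump from a cell $i\ne1$ to cell $1$ preserves both the a priori probability and the condition (\ref{cond}). It also displaces $p$ by $2w_k>2\epsilon$, so it sends configurations with $\|p-p^*\|\le\epsilon$ to configurations with $\|p-p^*\|>\epsilon$. For each $k$ and $i\neq1$, the event that lump $k$ is large and lies in cell $i$ while $\|p-p^*\|\le\epsilon$ therefore has conditional probability at most $\eta$. Hence all large lumps are in cell $1$, except with probability at most $\eta(1+W/\epsilon)\to0$.

The mean contribution of the large lumps is symmetric among the ground states, so it approaches their mean mass times $g(\infty)$. The other lumps satisfy $\sum_kw_k^2\le\epsilon$, and (\ref{sum}) applies to them. The distance from $p^*$ to ${\cal M}$ is thus at most $\sqrt{8\epsilon\ln(32W/\epsilon)}$ for every $\epsilon$. We conclude that {\it every sharply defined macrostate $p^*$ belongs to ${\cal M}$}.

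We can now identify the weights which counting produces. Let $B$ be {\it any} positive continuous function on an interval $(E^*,\infty)$ containing $0$, with $B(0)=1$ and $B(\infty)=0$. We call $B$ realizable if one sequence of invariant ensembles yields the limit (\ref{p}) for every spectrum, $U$ and $\beta>0$ for which (\ref{p}) is defined and has mean energy $U$.

Suppose that $B$ is realizable, and take the levels $x,x+h,\dots,x+mh$, with $x>E^*$ and $h>0$. Add one level between $E^*$ and $\min(x,0)$, so that none of the former is a ground state. Then add levels near $0$ until $\sum_iE_iB(E_i)=0$. This is possible because $EB(E)$ takes all sufficiently small values of both signs. Equation (\ref{p}) now applies with $U=0$ and $\beta=1$, so it must be a mixture $\int\pi(d\beta')\,g(\beta')$. Consequently
\begin{equation}
\sum_{l=0}^m(-1)^l\binom ml B(x+lh)=Z\int_{[0,\infty)}\pi(d\beta')\,\frac{e^{-\beta'x}(1-e^{-\beta'h})^m}{Z_{BG}(\beta')}\ge0\;.
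\end{equation}
By Bernstein's theorem \cite{widder}, a function satisfying these inequalities for all $x$, $h$ and $m$ is the Laplace transform of a positive measure on $[0,\infty)$. This measure is normalized because $B(0)=1$, and it has no mass at the origin because $B(\infty)=0$. Together with the ensemble (\ref{poisson}), this proves that {\it a weight is realizable if and only if it is a Beck-Cohen factor}. The cut-off $q$-exponentials ($q<1$) are excluded as well, since an element of ${\cal M}$ which populates one excited state populates all of them.

We illustrate the formalism with the six examples of \cite{bc}, using the parameters of \cite{ts}.

(i) For the Dirac delta, $B(x)=e^{-x}$ and $\tau=1$. Equation (\ref{Omega}) gives $\Omega=\max_ZZ(1-\ln Z+S_{BG})=e^{S_{BG}}$. Hence $\bar S=S_{BG}$ and $T=1/\beta$.

(ii) For the Gamma distribution of unit mean, $B(x)=[1+(q-1)x]^{-1/(q-1)}$. If $1<q<2$, then $\tau=1/(2-q)$ and $\Omega=Z(p)=(\sum_ip_i^{2-q})^{1/(q-1)}$. Thus $\bar S$ is the R\'enyi entropy of order $2-q$, and $T=1/[(2-q)\beta]$.

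(iii) For equal peaks at $1/2$ and $3/2$, $B(x)=e^{-x}\cosh(x/2)$ and $\tau=4/3$. Here $E^*=-\infty$, so there is never a condensate.

(iv) For the uniform distribution on $[1/2,3/2]$, $B(x)=2e^{-x}\sinh(x/2)/x$ and $\tau=\ln3$. Again there is never a condensate.

(v) For the log-normal distribution, the integral (\ref{B}) diverges at all negative energies, so a shift $E_0>0$ is needed. Then $\tau$ and $B(E^*)$ are finite, and condensation can occur. For instance, $D(\beta_c)>0$ for one ground state and a sufficiently degenerate excited level, at fixed $U$.

(vi) For the $F$-distribution $f(\beta')=24/(2+\beta')^4$, a shift is also needed and condensation can also occur. Moreover $\tau=\infty$, so the normalizing integral $\int_0^\infty dE\,B(E)$ used in \cite{ts} diverges. Equations (\ref{S}), (\ref{clausius}) and (\ref{poisson}) remain valid.

Escort constraints with $u(x)=x^\kappa$, $\kappa>0$, are included too. The argument leading to (\ref{ineq}) does not use the integral representation (\ref{B}), provided that $\Lambda$ is defined by $\Lambda'=-B$ and $\Lambda(0)=0$. We may therefore apply it to the weight $B^\kappa$ and the probabilities $p_i^\kappa/\sum_jp_j^\kappa$. This yields Eq.~(\ref{p}) with $U$ the escort mean. In example (ii) with $\kappa=q$, the resulting entropy is the R\'enyi entropy of order $q$ of the $p_i$, and we recover the distribution of \cite{tmp}.

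To conclude, every superstatistics has a variational principle with the ordinary energy constraint, a partition function, a Clausius relation and a derivation by counting. Conversely, equal a priori probabilities force the superstatistical form. A fluctuating temperature need not be postulated, since it appears when the population moves in lumps of unequal mass.

The hypotheses delimit this conclusion. The energy is linear in $p$, so interactions are not treated. The cells can be subdivided at will, which rules out an exclusion principle attached to a fixed cell size. We have not shown that $\bar S$ is concave in $U$, and we do not know whether the term $\ln n$ in Eq.~(\ref{main}) is needed when $W$ is fixed.

\end{document}
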